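# Instability of solitons outside the spectral gap in linearly coupled fiber gratings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the stability of exact solitons in $M$ identical, linearly coupled nonlinear Bragg gratings (BGs). Numerical work has indicated that these solitons remain stable far outside the spectral gap, even when the coupling closes the gap. We prove that this is not so. In the tri-core system, the antisymmetric soliton of *any* amplitude is unstable if the coupling constant satisfies $\lambda\le-3/4$. For symmetric solitons with a small amplitude parameter $\psi$, we determine the stability at all couplings, up to a discrete set. They are stable in a window whose borders are, asymptotically, $M\lambda=3\psi^2/2$ and $M\lambda=1-(3\sqrt{17}-9)\psi^2/8$, and unstable at other $\lambda\ne0$. The window covers about half of the gap. At strong coupling, symmetric solitons of all amplitudes are unstable, except on a parameter set of measure zero. The symmetry-breaking instability is strong precisely for $\psi>3\pi/8$.

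## 1. INTRODUCTION

A Kerr-nonlinear fiber carrying a Bragg grating (BG) supports an explicit family of gap solitons [1]. The quiescent ones are labeled by a parameter $\psi\in(0,\pi)$. Variational and numerical studies indicate that they are stable up to $\psi\approx\pi/2$ [2].

Two linearly coupled gratings were considered in Ref. [3]; see also the review [4]. Gubeskys and Malomed [5] introduced the triangular system of three gratings. They observed that exact symmetric and antisymmetric solitons continue across the borders of the spectral gap, as embedded solitons. From computed eigenvalues they concluded that symmetric solitons of small amplitude stay stable far beyond the gap, and also when no gap exists. From simulations they concluded that antisymmetric solitons are stable at large negative coupling.

We know of no rigorous stability results for these systems. For one core, the linearization splits into two Dirac operators [6]. Spectral stability of small Dirac solitons was proved for Soler-type nonlinearities in Ref. [7], where the one-dimensional cubic case is excluded because of a resonance at the band edge. Such resonances can be followed by analytic continuation [8], and we use that idea below.

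More is known about the nonlinear Schrödinger (NLS) coupler. Its symmetry-breaking point is explicit, and its antisymmetric solitons are numerically unstable [9]. The closest analytical work is that of Pelinovsky, Ruvinskaya, Kurkina and Deconinck [10]. They treated an equivalent NLS eigenvalue problem in an asymptotic limit, where an internal mode resonates with radiation of the opposite energy sign. The same mechanism was identified for gap solitons in periodic potentials [11], under the generic condition that the mode does radiate.

In this work we show that this mechanism operates in coupled BGs, and we prove the radiation condition by analytic continuation. We also find two non-oscillatory instabilities, which are not subject to any such condition. All the results are analytical.

Section 2 contains the model and the precise statements, and Section 3 an instability criterion. Antisymmetric solitons are treated in Section 4. Symmetric ones are treated in Section 5 (small amplitude) and Section 6 (strong coupling). Section 7 concludes the paper.

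## 2. THE MODEL

### A. Exact solutions

The forward and backward waves in $M\ge2$ cores obey [5]

$$
\begin{aligned}
iU_{mt}+iU_{mx}+V_m+(\tfrac12|U_m|^2+|V_m|^2)U_m+\lambda\textstyle\sum_{k\ne m}U_k&=0,\\
iV_{mt}-iV_{mx}+U_m+(\tfrac12|V_m|^2+|U_m|^2)V_m+\lambda\textstyle\sum_{k\ne m}V_k&=0.
\end{aligned}\tag{2.1}
$$

In terms of $\Phi=\big((U-V)/2,\ (U+V)/2i\big)^T$, these equations read

$$
i\Phi_{mt}+J\Phi_{mx}-\sigma_3\Phi_m+|\Phi_m|^2\Phi_m+\tfrac12(\Phi_m^T\Phi_m)\bar\Phi_m+\lambda\sum_{k\ne m}\Phi_k=0,
\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$

Set $\Omega=\cos\psi$ and $\mu=\sin\psi$. The single-core soliton is $e^{-i\Omega t}\varphi(x)$, where

$$
\varphi=\sqrt{\frac{4w}{3}}\begin{pmatrix}\cos\theta\\ \sin\theta\end{pmatrix},\quad
\tan\theta=\tan\frac\psi2\tanh\mu x,\quad
w=\theta'=\cos2\theta-\Omega=\frac{\mu^2}{\cosh2\mu x+\Omega}.\tag{2.2}
$$

Note that $w'=-2w\sin2\theta$ and $\int w\,dx=\psi$.

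The *symmetric* soliton is $\Phi_m=e^{-i\omega t}\varphi$, with $\Omega=\omega+(M-1)\lambda$. It lies inside the gap when

$$-(1-\Omega)<M\lambda<1+\Omega.\tag{2.3}$$

For $M=3$, the *antisymmetric* soliton is $e^{-i\omega t}(0,\varphi,-\varphi)$, with $\Omega=\omega-\lambda$. For $M=2$, antisymmetric solitons reduce to symmetric ones by $\lambda\to-\lambda$.

### B. Small perturbations

Define

$$D=J\partial_x+\Omega-\sigma_3,\qquad W=\tfrac12|\varphi|^2+\varphi\varphi^T,\qquad L_c=D+cW.$$

The matrix $W$ is positive, with eigenvalue $2w$ along $\varphi$ and $2w/3$ along $J\varphi$. One has $L_1\varphi=0$ and $L_3\varphi'=0$.

We add the perturbation $e^{-i\omega t}(f_me^{i\alpha t}+\bar g_me^{-i\bar\alpha t})$. For the symmetric soliton, diagonalizing the coupling gives

$$
\begin{aligned}(D+p)f+W(2f+g)&=0,\\ (D+q)g+W(f+2g)&=0,\end{aligned}
\qquad p=\beta-\alpha,\quad q=\beta+\alpha.\tag{2.4}
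$$

Here $\beta=0$ for perturbations that are equal in all cores, and $\beta=-M\lambda$ for symmetry-breaking ones.

The continuous spectrum is real. We call a soliton *unstable* if it has a nonreal eigenvalue $\alpha$, and *stable* otherwise. Nonreal eigenvalues are isolated, so the unstable parameters form an open set. The spectrum is symmetric under $\alpha\to-\alpha$ and $\alpha\to\bar\alpha$.

All the operators preserve the *even* and *odd* classes, $\sigma_3f(-x)=\pm f(x)$. We label these by $j=0$ and $j=1$.

### C. Results

- **I. Antisymmetric solitons.** For $M=3$, $\lambda\le-3/4$ and every $\psi\in(0,\pi)$, the antisymmetric soliton has a purely growing mode.

- **II. Symmetric solitons of small amplitude.** There is $\psi_0>0$ such that, for $0<\psi<\psi_0$, the symmetric soliton is stable at $\lambda=0$ and for $l_1(\psi)\le M\lambda\le l_2(\psi)$, where
$$l_1=\tfrac32\psi^2+o(\psi^2),\qquad l_2=1-\tfrac{3\sqrt{17}-9}{8}\psi^2+o(\psi^2).\tag{2.5}$$
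It is unstable at all other $\lambda$, except possibly on a set with no finite accumulation point.

- **III. Symmetric solitons at strong coupling.** There is $l_0$ such that the stable parameters in the region $0<\psi<\pi$, $|M\lambda|>l_0$ form a relatively closed set of measure zero. For fixed $\psi>3\pi/8$ and all large $|\lambda|$, there is a purely growing mode whose growth rate stays bounded away from zero. For fixed $\psi\le3\pi/8$, all symmetry-breaking growth rates tend to zero as $|\lambda|\to\infty$.

## 3. THE SPECTRAL GAP AND AN INSTABILITY CRITERION

The operator $D+z$ is invertible off the set $\Sigma=\mathbb R\setminus(z_-,z_+)$, whose edges are

$$z_-=-1-\Omega,\qquad z_+=\varepsilon\equiv1-\Omega .$$

With $E=z+\Omega$ and $\kappa(z)=\sqrt{1-E^2}$, $\operatorname{Re}\kappa>0$, the inverse has the kernel

$$
-\frac{e^{-\kappa|x-y|}}{2}\begin{pmatrix}(E+1)/\kappa&-\operatorname{sgn}(x-y)\\ \operatorname{sgn}(x-y)&(E-1)/\kappa\end{pmatrix}.\tag{3.1}
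$$

We use the Birman–Schwinger operators

$$K_0(z)=W^{1/2}(D+z)^{-1}W^{1/2},\qquad K(z)=W^{1/2}(L_2+z)^{-1}W^{1/2}=K_0(1+2K_0)^{-1}.$$

They are Hilbert–Schmidt, and $K(\bar z)=K(z)^*$. Since $W$ decays exponentially, they continue analytically across $\Sigma\setminus\{z_\pm\}$, and they are analytic in $\psi$. Conservation of flux excludes poles of $K$ on this set. Its poles in the gap are simple, with residues of rank one. A nonreal $\alpha$ is an eigenvalue of (2.4) exactly when

$$\det\big(1-K(p)K(q)\big)=0.\tag{3.2}$$

To cover the antisymmetric solitons too, consider the system

$$(D+\Lambda-\alpha)f+nn^TW(2f+g)=0,\qquad (D+\Lambda+\alpha)g+nn^TW(f+2g)=0.\tag{3.3}$$

Here $f$ and $g$ carry a channel index, $\Lambda=\operatorname{diag}(\Lambda_l)$ is real, and $n$ is a real unit vector. Take $\alpha=i\gamma$ with $\gamma>0$, and put $\mathcal K=\sum_l n_l^2K_0(\Lambda_l+i\gamma)$. For $h_1=W^{1/2}n^Tf$ and $h_2=W^{1/2}n^Tg$, Eq. (3.3) becomes

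$$h_1=-\mathcal K^*(2h_1+h_2),\qquad h_2=-\mathcal K(h_1+2h_2).$$

In terms of $h=h_1+2h_2$, this is $Qh=0$, where

$$Q(\gamma)=1+2(\mathcal K+\mathcal K^*)+3\mathcal K^*\mathcal K.$$

The operator $Q$ is self-adjoint, $Q-1$ is compact, and $Q\to1$ as $\gamma\to\infty$. A negative eigenvalue of $Q$ must therefore cross zero as $\gamma$ increases. Thus *there is a purely growing mode, with rate at least $\gamma$, if for some $h\neq0$*

$$\langle Q(\gamma)h,h\rangle=\operatorname{Re}\langle(1+\mathcal K)h,(1+3\mathcal K)h\rangle\le0.\tag{3.4}$$

For Eq. (2.4) one has $Q=(1+2K_0)^*(1-K^*K)(1+2K_0)$, and the criterion becomes

$$\|K(\beta+i\gamma)\|\ge1.\tag{3.5}$$

## 4. ANTISYMMETRIC SOLITONS

Consider perturbations that are equal in cores 2 and 3. In the basis $(1,0,0)$, $(0,1,1)/\sqrt2$, the linear part of the problem is

$$D+\lambda\begin{pmatrix}1&\sqrt2\\ \sqrt2&2\end{pmatrix},$$

and $W$ acts on the second component. Diagonalizing the matrix gives (3.3), with $\Lambda=\operatorname{diag}(0,z)$, $z=3\lambda$, and

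$$\mathcal K=\tfrac13K_0(i\gamma)+\tfrac23K_0(z+i\gamma).$$

Let $v=W\varphi=2w\varphi=-D\varphi$. We choose a trial function that emits no radiation:

$$h=W^{-1/2}D(D+z)\varphi=-W^{-1/2}(D+z)v.$$

It is square integrable, being $O(e^{-2\mu|x|})$. Since $D$ has no eigenvalues, the spectral theorem gives, as $\gamma\to0$,

$$\mathcal Kh\to W^{1/2}\left[\tfrac13(D+z)\varphi+\tfrac23D\varphi\right]=W^{1/2}(\lambda\varphi-v)$$

in $L^2$. Using $L_1v=2w'J\varphi$, we find in this limit

$$
\begin{aligned}
W^{1/2}(1+\mathcal K)h&=-L_1v-2\lambda v=-2w'J\varphi-4\lambda w\varphi,\\
W^{1/2}(1+3\mathcal K)h&=-L_3v=-2w'J\varphi-8w^2\varphi.
\end{aligned}
$$

As $|\varphi|^2=4w/3$, it follows that

$$\lim_{\gamma\to0}\langle Qh,h\rangle=8\int w'^2dx+\frac{64\lambda}{3}\int w^3dx.\tag{4.1}$$

Substitute $\tau=2\theta\in(-\psi,\psi)$, so that $w=\cos\tau-\Omega$ and $d\tau=2w\,dx$. Integration by parts gives

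$$\int w'^2dx=2\int w\sin^2\tau\,d\tau=\int w^2\cos\tau\,d\tau<\int w^2d\tau=2\int w^3dx.$$

Hence (4.1) is negative for all $\psi$ if $\lambda\le-3/4$. By (3.4), this proves Result I.

In particular, the soliton with $\omega=0$ and $\lambda=-0.8$, shown as the stable example in Fig. 8 of Ref. [5], is unstable.

## 5. SYMMETRIC SOLITONS OF SMALL AMPLITUDE

### A. The limit problem

Let $\psi\to0$, so that $\varepsilon\sim\psi^2/2$, and rescale $x\to x/\mu$. For $\nu=\sqrt{1-s}$, define

$$B(s)=2\operatorname{sech}x\,(\nu^2-\partial_x^2)^{-1}\operatorname{sech}x,\qquad \hat K=-B(1-2B)^{-1}.$$

Let $\Pi$ be the projection on the first component of $\mathbb C^2$. The Appendix proves the following estimates, uniformly up to both banks of $\Sigma$.

- **(a)** For each $\delta>0$ there is $R$ such that, for small $\psi$, $\|K(z)\|\le\delta$ whenever both $|z-z_\pm|\ge R\varepsilon$.
- **(b)** For bounded $s$ away from the poles of $\hat K$, one has $K(\varepsilon s)\to\hat K(s)\Pi$ in the Hilbert–Schmidt norm. Near the edge this holds analytically in $\kappa/\mu$. Away from $s=1$, also $K_0(\varepsilon s)\to-B(s)\Pi$.
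- **(c)** For $z-z_-=O(\varepsilon)$, $K(z)$ is bounded and analytic in $\kappa/\mu$, and $\Pi K(z)\to0$.

By the Pöschl–Teller formula, the eigenvalues of $B$ and $\hat K$ are, respectively,

$$\frac2{a_n}\quad\text{and}\quad\frac2{4-a_n},\qquad a_n=(\nu+n)(\nu+n+1),\quad n=0,1,\dots,\tag{5.1}$$

with parity $(-1)^n$. Thus $K$ has one pole $z_j=\varepsilon(s_j+o(1))$ in each class, where

$$s_j=1-\nu_j^2,\qquad \nu_j=\tfrac12(\sqrt{17}-1)-j.$$

We need two bounds:

$$\|\hat K(s)\|\le\|\hat K(\operatorname{Re}s)\|<1\quad\text{for }\operatorname{Re}s<-3\quad(\text{in the odd class, for }\operatorname{Re}s<0),\tag{5.2}$$

$$\|\hat K(s\pm i0)\|<1\quad\text{for }s>1.\tag{5.3}$$

To get (5.2), write $\hat K=-2\operatorname{sech}x\,(A-i\operatorname{Im}s)^{-1}\operatorname{sech}x$. The operator $A=-\partial_x^2-4\operatorname{sech}^2x+1-\operatorname{Re}s$ is positive in the stated range. This gives the first inequality, and (5.1) gives the second.

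To get (5.3), suppose that 1 is a singular value at $s=1+k^2$. Then the limit of (2.4) has a solution of definite parity with $f\propto e^{ikx}$ and $g\propto e^{-ikx}$ at $+\infty$. The functions $f+g$ and $f-g$ solve Schrödinger equations with potentials $-6\operatorname{sech}^2x$ and $-2\operatorname{sech}^2x$. Writing $f\pm g\sim A_\pm\cos(kx+\delta_\pm)$, we obtain

$$A_+e^{-i\delta_+}+A_-e^{-i\delta_-}=0,\qquad A_+e^{i\delta_+}-A_-e^{i\delta_-}=0.$$

This requires $\cos(\delta_+-\delta_-)=0$. For these reflectionless potentials, however, $\delta_+-\delta_-=\arctan(2/k)$ modulo $\pi$. So the norm never equals 1. It vanishes as $k\to\infty$, which proves (5.3).

### B. The internal modes

Let $C\ge1$ bound $\|K(z)\|$ for $\operatorname{Re}z\le-2\varepsilon$ and all small $\psi$. Fix $R\ge20$ such that

$$\|K(z)\|\le1/(2C)\quad\text{if both }|z-z_\pm|\ge R\varepsilon/2.\tag{5.4}$$

Put $\mathcal D=\{|p|<R\varepsilon\}\setminus\Sigma$. By (5.3), $\|K(p)\|\le1+o(1)$ on $\partial\mathcal D$.

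Working in a fixed class $j$, call a point $q$ with $\operatorname{Im}q\ge0$ *admissible* if $\|K(p)K(q)\|<1$ for all $p\in\partial\mathcal D$. For fixed $\delta>0$ and small $\psi$, this holds if $\|K(q)\|\le1-\delta$. By (b) and (c), it also holds if $|q-z_-|\le R\varepsilon$. The admissible set therefore includes

$$|q|\ge R\varepsilon,\qquad \operatorname{Re}q\le-4\varepsilon,\qquad\text{and real }q\ge(1+\delta)\varepsilon.$$

In the odd class it includes $\operatorname{Re}q\le-\varepsilon$ as well.

For admissible $q$ and $0\le t\le1$, the function

$$(p-z_j)\det\big(1-tK(p)K(q)\big)$$

is analytic in $\mathcal D$ and has no zeros on $\partial\mathcal D$. It has exactly one zero at $t=0$, hence also at $t=1$. We call this zero $P_j(q)$. It is analytic wherever $K(q)$ is.

For $q\notin\Sigma$, Eq. (2.4) has a localized solution at $p=P_j(q)$. (The Weinstein–Aronszajn formula covers the case $P_j=z_j$.) Both $f$ and $g$ are nonzero, and

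$$\operatorname{Im}p\,\|f\|^2+\operatorname{Im}q\,\|g\|^2=0.$$

Thus $\operatorname{Im}P_j<0$ for $\operatorname{Im}q>0$, and $P_j$ is real for $q$ in the gap. A nonreal fixed point of the map

$$T_j(q)=2\beta-P_j(q)\tag{5.5}$$

gives an unstable eigenvalue.

For $|q|\ge1$, estimates (a)–(c) show that $K(p)K(q)\to0$ when $p\in\mathcal D$ and $p/\varepsilon$ stays away from $s_j$. Hence

$$P_j(q)=\varepsilon(s_j+o(1))\qquad(|q|\ge1).\tag{5.6}$$

### C. The odd mode radiates

We claim that, *for small $\psi$, $\operatorname{Im}P_1$ does not vanish identically on either half-line $q<z_-$ or $q>(1+\delta)\varepsilon$.* The idea is to continue the absence of radiation into the gap, where it contradicts positivity.

The matrix $W$ is a convergent power series in $e^{-2\mu x}$ without a constant term. For $p\notin\Sigma$, Eq. (2.4) therefore has a Frobenius solution

$$Y=e^{-\kappa(p)x}\sum_{n\ge0}c_ne^{-2n\mu x},\tag{5.7}$$

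in which $c_0$ has no $g$-component. It is meromorphic in $(p,q)$, with poles only where $(\kappa(p)+2n\mu)^2=1-(q+\Omega)^2$ for some $n\ge1$. Let $\Theta(p,q)\in\mathbb C^2$ consist of the first components of its $f(0)$ and $g(0)$. Then $Y$ is odd exactly when $\Theta=0$.

Suppose that $P_1$ is real on one of the half-lines. Let $q$ approach it from above, and normalize $W^{1/2}(f,g)$ in $L^2$. By compactness of $K_0$, we obtain a nonzero odd solution whose $g$-component contains only one of the two traveling waves at $+\infty$.

For real $p$ and $q$, the flux $f^\dagger Jf+g^\dagger Jg$ is constant. It vanishes at $x=0$ by parity, so this wave is absent too. The solution is then a multiple of $Y$, and $\Theta(P_1(q),q)=0$ on the half-line.

This identity continues analytically through the admissible region $|q|>R\varepsilon$, $\operatorname{Im}q>0$, and then along the negative axis to $q_*=-5\varepsilon/4$. There $\kappa(q_*)/\mu\to3/2$. By (5.7), the odd solution at $q_*$ has $g=o(e^{-\kappa(q_*)x})$. Inserting (3.1) in the second equation of (2.4), we get

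$$\int e^{\kappa y}\Big(1,\ -\frac{\kappa}{1+E}\Big)W(f+2g)\,dy=0,\tag{5.8}$$

with $\kappa$ and $E$ taken at $q_*$.

Now suppose this happens along a sequence $\psi\to0$. In the odd class, $-\hat K(s)$ has a positive kernel on $x,y>0$ for $s<s_1$. By (5.1), the spectral radius of $\hat K(s)\hat K(-5/4)$ is at most $8/19$ at $s=0$, and it diverges as $s\uparrow s_1$. So it equals 1 at some $s\in(0,s_1)$.

By the Krein–Rutman theorem, 1 is then a simple eigenvalue with a positive eigenfunction. By uniqueness of the zero, this $s$ is the limit of $P_1(q_*)/\varepsilon$. Suitably normalized, $W^{1/2}f$ and $W^{1/2}g$ therefore converge to odd functions $h_1$ and $h_2$ that are positive for $x>0$.

By (3.1), these functions are uniformly $O(e^{-|x|})$ in the rescaled variable. Passing to the limit in (5.8) gives

$$\int_0^\infty\sinh(3y/2)\operatorname{sech}y\,(h_1+2h_2)\,dy=0,$$

which is impossible. This proves the claim.

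Since $P_1$ is analytic in $q$, and in $\kappa$ at $z_-$, the zeros of $\operatorname{Im}P_1$ on the two half-lines have no finite accumulation point. Neither do the corresponding values $\beta=(q+P_1(q))/2$, which we call *exceptional*.

### D. Instability

The nonzero eigenvalues of $K_0(z)$ decrease strictly with $z$ in the gap. Let $\beta_1$ be the point at which the lowest even one equals $-1/3$, and put

$$\beta_2=\tfrac12\min_{z_-\le q\le-1}\big(q+P_1(q)\big).$$

By (5.1) and (5.6),

$$\beta_1=-3\varepsilon+o(\varepsilon),\qquad \beta_2=-1+\tfrac12(1+s_1)\varepsilon+o(\varepsilon).$$

Thus $l_1=-\beta_1$ and $l_2=-\beta_2$ satisfy (2.5). There are three ranges of instability.

*(i) $\beta<\beta_2$.* The map $T_1$ sends the half-disc

$$\mathcal H=\{\operatorname{Im}q\ge0,\ |q-2\beta|\le R\varepsilon\}$$

continuously into itself. By Brouwer's theorem it has a fixed point. The definition of $\beta_2$ excludes a real fixed point $q\ge z_-$. So either the fixed point is nonreal, or $\beta$ is exceptional.

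*(ii) $\beta_1<\beta\le(1-\delta)\varepsilon$, $\beta\neq0$.* At $z=0$, the lowest even and odd eigenvalues of $K_0$ are exactly $-1$ and $-1/3$. This follows from $L_1\varphi=L_3\varphi'=0$, together with (5.1). By monotonicity and (5.1), $K_0(\beta)$ has an eigenvalue in $(-1,-1/3)$. It is the even one for $\beta<0$ and the odd one for $\beta>0$. Hence $Q(0)=(1+K_0)(1+3K_0)$ has a negative eigenvalue, and (3.4) applies.

*(iii) $\beta\ge(1-\delta)\varepsilon$.* We work in the odd class. Each $b\in[1,R]$ falls into one of two cases.

In the first case, $\|\hat K(b+i\gamma)\|\ge1$ for some $\gamma>0$. Then the norm equals 1 at some $\gamma>0$, and the limit of the determinant (3.2) has an isolated nonreal zero. By Hurwitz's theorem, the soliton is unstable for $\beta/\varepsilon$ near $b$ and small $\psi$.

The point $b=1$ is of this kind. Indeed, the eigenvalue $2/(2-3\nu-\nu^2)$ has modulus above 1 for small $\nu$ with $\arg\nu=-\pi/4$. Its neighborhood fixes $\delta$.

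In the second case, $b>1$ and $\|\hat K(b+i\gamma)\|<1$ for all $\gamma>0$. By (5.3) and the maximum principle, $\|\hat K\|$ is bounded by a constant less than 1 on $\operatorname{Re}s\ge b$. The same holds for $\|K(z)\|$ on $\operatorname{Re}z\ge\beta$, if $\beta/\varepsilon$ is near $b$ and $\psi$ is small. By (5.4), it also holds for all $\beta\ge R\varepsilon$.

Every $q\in\mathcal H$ with $\operatorname{Re}q\ge\beta$ is then admissible. Moreover $\operatorname{Re}P_1(q)<\beta$, since otherwise $\|K(P_1)K(q)\|<1$. So $T_1$ maps $\mathcal H\cap\{\operatorname{Re}q\ge\beta\}$ into itself. Its fixed point is nonreal unless $\beta$ is exceptional.

A finite covering of $[1,R]$ gives one $\psi_0$ for the whole range.

### E. Stability

*(i) $\beta_2<\beta\le-4\varepsilon$.* Suppose there is a nonreal eigenvalue in class $j$. By symmetry, we may assume $\operatorname{Re}q\le\beta\le\operatorname{Re}p$ and $\operatorname{Im}q>0$. Then $\|K(p)\|\ge1/C$, so (5.4) gives $p\in\mathcal D$. Hence $p=P_j(q)$.

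Let $\mathcal G=\{\operatorname{Re}q<\beta,\ \operatorname{Im}q>0\}$. On its closure one has $\operatorname{Re}P_j>\beta$, since otherwise (a)–(c) and (5.2) would give $\|K(P_j)K(q)\|<1$. Thus $T_j$ maps $\mathcal G$ into itself, and our eigenvalue is a fixed point inside $\mathcal G$.

On the real axis, $q+P_j(q)$ exceeds $2\beta$ at $q=\beta$. It is less than $2\beta$ somewhere in $[z_-,-1]$, because $\beta>\beta_2$ and $P_0<P_1$ there. At its last crossing $q_0$ of the level $2\beta$,

$$T_j(q_0)=q_0,\qquad T_j'(q_0)\le1.$$

The Julia–Wolff lemma [12] concerns a holomorphic self-map of a disc that fixes an interior point and is not the identity. It states that the derivative exceeds 1 at every boundary fixed point where the map is analytic. Mapping $\mathcal G$ conformally onto a disc, we reach a contradiction. The endpoint $\beta_2$ is included because instability is an open condition.

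*(ii) $-4\varepsilon\le\beta\le\beta_1$.* In the odd class the preceding argument is unchanged. In the even class, (5.4) confines nonreal eigenvalues to the set of $\alpha$ with $p,q\in\mathcal D$. By (5.2)–(5.4), the function

$$(p-z_0)(q-z_0)\det\big(1-tK(p)K(q)\big),\qquad 0\le t\le1,$$

has no zeros on the boundary of this set. It therefore has exactly two zeros, $\pm\alpha$.

By symmetry, $\alpha^2$ is real. It is continuous in $\beta$, and it vanishes only if $K(\beta)$ has an eigenvalue $\pm1$, that is, at $\beta=\beta_1$. It is positive at $\beta=-4\varepsilon$, by (i). So $\alpha$ is real throughout.

*(iii) $\beta=0$.* This block is present at every $\lambda$. By (5.4), only $|\alpha|<R\varepsilon$ matters. Put $\nu_\pm=\sqrt{1\pm\alpha/\varepsilon}$. The limit system has the Jost solutions [13]

$$(f,g)=e^{-\nu_+x}\big((\nu_++\tanh x)^2,\ -\operatorname{sech}^2x\big),$$

and the same with $f\leftrightarrow g$ and $\nu_+\to\nu_-$. The Fredholm determinant of a Schrödinger system equals its normalized Jost determinant [14]. Hence the limit of the determinant (3.2) is

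$$\prod_\pm\frac1{d(\nu_\pm)}\left(\frac{\nu_\pm-1}{\nu_\pm+1}\right)^2,\qquad d(\nu)=\det(1-2B)=\frac{\Gamma(\nu)\Gamma(\nu+1)}{\Gamma(\nu-\nu_0)\Gamma(\nu+1+\nu_0)}.$$

Remove its simple poles by the factors $(p-z_j)(q-z_j)/\varepsilon^2$, $j=0,1$. The only zeros with $\operatorname{Re}\nu_\pm\ge0$ are then a fourfold zero at $\alpha=0$ and simple zeros at $\nu_\pm=0$.

For $\psi>0$, the determinant in each class is even in $\alpha$ and vanishes at $\alpha=0$, because of the modes $\varphi$ and $\varphi'$. So the fourfold zero does not split. Near the edge, the determinant is analytic in $\kappa/\mu$ and real for real $\kappa$. Its simple zero therefore stays at real $\kappa$, which means real $\alpha$. By Hurwitz's theorem there are no other zeros.

This completes the proof of Result II.

## 6. SYMMETRIC SOLITONS AT STRONG COUPLING

### A. The threshold $\psi=3\pi/8$

Let $|z|\to\infty$ with $\operatorname{Im}z\ge0$. Expand the solutions of $(L_2+z)f=0$ in the free eigenvectors, which tend to $e_\pm=(1,\mp i)^T/\sqrt2$. The diagonal part of the potential is $2e_\pm^\dagger We_\pm=8w/3$, and it produces the phase $8\theta/3$. In the Volterra equations for the Jost solutions, the off-diagonal part carries the factor $e^{-2\kappa|x-y|}$. It drops out by the Riemann–Lebesgue lemma.

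The Jost solutions are thus $e^{\mp(\kappa x-8i\theta/3)}(e_\pm+o(1))$, uniformly in $x$, and

$$(L_2+z)^{-1}(x,y)=-i\,e^{-\kappa|x-y|+8i|\theta(x)-\theta(y)|/3}\big(e_\pm e_\pm^\dagger+o(1)\big),\qquad\pm(x-y)>0.\tag{6.1}$$

This is uniform for $\psi$ bounded away from zero. Indeed, $W$ converges in $L^1$ as $\psi\to\pi$, so it ranges over a relatively compact subset of $L^1$.

Accordingly, $K=K_++K_-+o(1)$, where $K_\pm$ correspond to the two signs in (6.1). By the Riemann–Lebesgue lemma, $K$ and $K^*$ tend to zero strongly, while $K_+^*K_-$ and $K_+K_-^*$ tend to zero in norm. Hence $\|K\|=\max\|K_\pm\|+o(1)$.

After removal of the phases, $\|K_\pm\|$ is the norm $N(\gamma)$ of the positive kernel

$$\tfrac43\sqrt{w(x)w(y)}\,e^{-\gamma(x-y)}\quad(x>y),\qquad\gamma=\operatorname{Re}\kappa=\operatorname{Im}z+o(1).$$

The function $N$ is continuous and strictly decreasing. At $\gamma=0$, the kernel is equivalent to the Volterra integration operator on an interval of length $4\psi/3$. Therefore

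$$N(0)=\frac2\pi\cdot\frac{4\psi}3=\frac{8\psi}{3\pi}.\tag{6.2}$$

If $\psi>3\pi/8$, then $N(\gamma_0)>1$ for some $\gamma_0>0$. By (3.5), the growth rate is at least $\gamma_0$ for all large $|\beta|$. The same criterion gives instability for all $\psi\in[\pi/2,\pi)$ once $|\beta|$ exceeds a common bound.

Let $\psi\le3\pi/8$, and let $|\beta|\to\infty$ with $\operatorname{Im}\alpha\ge\gamma_0>0$. If both $p$ and $q$ diverge, then $\|K(p)K(q)\|\le N(\gamma_0)^2+o(1)<1$. If one of them stays bounded, compactness and strong convergence give $\|K(p)K(q)\|\to0$. In either case (3.2) fails, so the growth rates tend to zero.

The condition $4\psi/3=\pi/2$ has the form of the threshold for mirrorless oscillation in four-wave mixing [15]. The two counter-propagating components of the soliton act as the pumps.

### B. Intermediate amplitudes

It remains to treat $\psi\in I=[\psi_0/2,\pi/2]$. We first show that the odd pole $z_1$ persists.

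The direction of $\varphi'$ turns by $(\pi+\psi)/2<\pi$ on $x>0$. By Sturm comparison, no $L_c$ with $0<c<3$ has an odd zero mode. So the lowest odd eigenvalue of $K_0(0)$ is $-1/3$.

Next, substitute $f=X\varphi+w^{-1/2}G\,J\varphi$ in $(L_1+z)f=0$. This gives

$$(w^{1/2}G)'=zwX,\qquad X'=-(2\Omega+z+2w/3)\,w^{-1/2}G.$$

Eliminating $X$, we obtain

$$-G''+\big(\kappa(z)^2+w^2-\tfrac23zw\big)G=0.\tag{6.3}$$

This operator is positive at $z=0$. At $z=\varepsilon$ one has $\kappa=0$, and the integral of the potential is

$$\sin\psi-\tfrac13\psi(2+\cos\psi)<0,$$

by the Cusa–Huygens inequality. The operator then has a negative eigenvalue. Hence (6.3) has an even ground state $G$ at some $z\in(0,\varepsilon)$. The corresponding $f$ is odd, so $K_0(z)$ has the odd eigenvalue $-1$.

The lowest odd eigenvalue of $K_0(z)$ is simple and has a negative derivative in $z$. It therefore equals $-1/2$ at a unique point $z_1(\psi)\in(0,\varepsilon)$, which is analytic in $\psi$. This is the required pole of $K$.

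On a small circle around $z_1$, $\|K(p)K(q)\|\to0$ as $|q|\to\infty$, uniformly on $I$. The construction of Section 5B thus defines $P_1(\psi,q)$ for $|q|$ above some $q_1$, analytically in both variables. For $\psi<\psi_0$ it coincides with the earlier function. As in Section 5D(i), Brouwer's theorem gives instability at large $|\beta|$, unless

$$2\beta=q+P_1(\psi,q),\qquad q\in\mathbb R,\qquad\operatorname{Im}P_1(\psi,q)=0.\tag{6.4}$$

The function $\operatorname{Im}P_1$ is real-analytic on the two connected sets $I\times\{\pm q>q_1\}$. By Section 5C, it is not identically zero on either. Its zero set therefore has measure zero. So does the image of that set under the smooth map $(\psi,q)\mapsto(\psi,(q+\operatorname{Re}P_1)/2)$, which contains all solutions of (6.4).

The range $\psi<\psi_0$ is covered by Result II. This completes the proof of Result III.

## 7. CONCLUSION

Symmetric solitons in coupled BGs have no open region of stability outside the gap, either at small amplitude or at strong coupling. At small amplitude the stability window is given by (2.5), and it ends near $\lambda=1/M$, well inside the gap (2.3). Antisymmetric solitons of the tri-core system are unstable at all amplitudes for $\lambda\le-3/4$. These statements correct the numerical stability picture of Ref. [5].

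The oscillatory instability is weak. By (5.6), the mode found for $|M\lambda|\ge1$ grows at a rate $o(\psi^2)$, which may explain why it escaped numerical detection. By analogy with Ref. [10] we expect this rate to be exponentially small, but we have not proved it.

Several questions remain open. The constants $\psi_0$ and $l_0$ are not explicit, and we have not decided whether exceptional couplings actually occur. The bounded region $\psi\ge\psi_0$, $|M\lambda|\le l_0$ is not classified. Neither are the antisymmetric solitons for which (4.1) is nonnegative. All the results concern spectral stability.

## APPENDIX

Put $\zeta=(1+E)/\kappa$, so that $|\zeta|^2=|1+E|/|1-E|$. Equation (3.1) and $\int\|W\|\,dx=2\psi$ give

$$\|K_0\|_{HS}\le\psi\,(|\zeta|+|\zeta|^{-1}).$$

At distance at least $R\varepsilon$ from both edges, this is at most $2\psi\sqrt{1+2/(R\varepsilon)}$, which tends to $4/\sqrt R$. This proves (a).

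After rescaling, with $\nu=\kappa/\mu$, the kernel of $K_0$ is

$$-\tfrac12e^{-\nu|x-y|}S(x)\begin{pmatrix}(E+1)/\nu&-\mu\operatorname{sgn}(x-y)\\ \mu\operatorname{sgn}(x-y)&(E-1)/\nu\end{pmatrix}S(y).$$

Here $S(x)=\mu^{-1}W^{1/2}(x/\mu)$ is uniformly $O(e^{-|x|})$ and tends to $\operatorname{sech}x\,\operatorname{diag}(1,3^{-1/2})$.

Let $\nu$ be bounded, with $\operatorname{Re}\nu\ge-1/4$. Near the edge $E=\pm1$, the entry $(E\mp1)/\nu$ is $O(\mu^2\nu)$. Hence $K_0\to-B\Pi$ at the upper edge and $K_0\to\frac13B(1-\Pi)$ at the lower one, for $\nu\ne0$.

To include $\nu=0$, write $e^{-\nu|x-y|}=1+(e^{-\nu|x-y|}-1)$ in the singular entry. This gives $K_0=\mp\nu^{-1}rr^T+K_r$. The vector $r$ and the operator $K_r$ are analytic in $\nu$. By dominated convergence they converge uniformly, in $L^2$ and in the Hilbert–Schmidt norm respectively.

The operator $(1+2K_0)^{-1}$ is the upper left block of the inverse of

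$$\begin{pmatrix}1+2K_r&r\\ r^T&\pm\nu/2\end{pmatrix}.\tag{A.1}$$

In the limit, the determinant of (A.1) is $\pm\nu/2$ times the Jost function of the potential $-\ell(\ell+1)\operatorname{sech}^2x$, namely

$$\pm\frac{\Gamma(1+\nu)^2}{2\,\Gamma(\nu-\ell)\,\Gamma(\nu+1+\ell)}.$$

At the upper edge $\ell(\ell+1)=4$, and the only zeros with $\operatorname{Re}\nu\ge-1/4$ are the simple ones $\nu_0$ and $\nu_1$. At the lower edge $\ell(\ell+1)=-4/3$, and there are none.

Away from these zeros, the inverse of (A.1) is analytic in $\nu$ and converges uniformly. Since $2K=1-(1+2K_0)^{-1}$, estimates (b) and (c) follow.
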